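\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\title{On the exact range of the local principle of relativity in a flat spacetime with a compact spatial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find exactly how large a laboratory must be, and how long it must operate, before electromagnetic measurements can rule out a state of motion in a flat spacetime with a compact spatial dimension. A laboratory narrower than the compact dimension can never do so, because radiation of finite energy can imitate any record. For the electrostatic experiment of Bansal, Laing, and Sriharan, the least energy of an imitation grows exponentially with the duration, and we compute the exact rate.
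\end{abstract}

\section{Introduction}
A flat spacetime looks the same near every event, yet its topology can single out some inertial observers. The simplest example is $M=S^1\times\R^{2,1}$, the quotient of Minkowski spacetime by a spacelike translation $\lambda$ of length $L$. We take $c=\epsilon_0=1$. Any inertial observer can choose her rest coordinates $(t,\vec x)=(t,x,y,z)$ so that
$$\lambda=(-\beta\ell,\ell,0,0),\qquad \ell=\gamma L,\qquad \gamma=(1-\beta^2)^{-1/2},\qquad 0\le\beta<1.$$
She is \textbf{privileged} if $\beta=0$. The usual way to measure $\beta$ is to time light signals sent around the circle \cite{BS,P,BL}.

Bansal, Laing, and Sriharan \cite{BLS} suggested a shortcut. The field near a charge at rest depends on $\ell$, so an observer who knows $L$ might read off $\beta$ without leaving her laboratory. Westmoreland \cite{W} corrected their expansion of the field and argued that the experiment is not local, since the field does not fit in a \emph{patch}, that is, a region isometric to an open subset of Minkowski spacetime. Later proposals use particle detectors, with the quantum field assumed to be in its global vacuum state \cite{C,KS}.

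The argument of \cite{W} classifies experiments, but it leaves open what the readings taken in a laboratory can prove. All of these proposals assume something about the radiation that enters the laboratory. If nothing is assumed, finite propagation speed shows that a sufficiently brief experiment proves nothing. That reasoning stops working once light from the laboratory has had time to circle the universe and return.

We treat experiments of any finite duration. In section 2 we give a necessary and sufficient condition for the Maxwell fields of $M$, seen in a symmetric convex laboratory, to be indistinguishable from those of Minkowski spacetime. It holds for every duration if the laboratory has diameter at most $L$, and it fails for some patches. The sufficiency extends to two and three compact dimensions. In section 3 we calculate how much radiation is needed to mislead an observer who performs the experiment of \cite{BLS}. This tells us when a bound on the ambient energy makes that experiment conclusive.

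Mathematically, these are Runge approximation theorems with a periodicity constraint. Bounds on the cost of approximation in other settings are given in \cite{LL,DK}. Our use of analytic wave front sets follows a method known from support theorems for Radon transforms \cite{BQ}. That high frequencies can imitate a constant is known as suboscillation \cite{CCF}, and the related superoscillations are known to be exponentially costly \cite{FK}. Elliptic integrals like the one in proposition 4 occur in the asymptotics of prolate spheroidal functions \cite{S}.

\section{Radiation in flat $S^1\times\R^{2,1}$}
Let $\Lambda$ be a lattice of rank $1$, $2$ or $3$ in a spacelike hyperplane, so that $M$ is the case $\Lambda=\mathbb Z\lambda$. A \textbf{radiation field} is a smooth source-free Maxwell field $F=(\vec E,\vec B)$ of finite energy on $\R^{3,1}/\Lambda$. We regard it as a periodic field on $\R^{3,1}$. Fields are classical, and their effect on the metric is ignored. A \textbf{laboratory} is a nonempty bounded convex open set $U\subset\R^{3,1}$. The main example is
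$$U_{r,T}=\{|t|<T/2,\ |\vec x|<r\}.$$
We call $U$ \textbf{blind} if every smooth source-free Maxwell field on $U$ is a limit of radiation fields, uniformly with all derivatives on compact subsets of $U$.

To see what this means, let the observer run a prescribed current in her laboratory. Suppose that two hypotheses about her motion predict fields $F_1$ and $F_2$ there, with $F_2-F_1$ smooth. (This includes a point charge at rest.) The difference is source-free. If $U$ is blind under the first hypothesis, then $F_1$ plus a suitable radiation field matches $F_2$ to any desired accuracy. No record of finite accuracy can then refute the first hypothesis.\footnote{The imitating radiation depends on the experiment. Dismissing it as a conspiracy, as one does when timing light signals, is an assumption about the state of the universe outside the laboratory.} If $U$ is not blind, the Hahn--Banach theorem gives a linear relation among readings in $U$ which every radiation field obeys and some local solution violates.

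All proofs are in the appendix.

\begin{prop}
Suppose there is a null vector $n\neq0$ such that no line parallel to $n$ meets both $U$ and a translate of $U$ by a nonzero element of $\Lambda$. Then $U$ is blind.
\end{prop}

A single direction is enough, however often light returns in the other directions. In $M$ the condition is also necessary for symmetric laboratories.

\begin{prop}
In $M$, a laboratory with $U=-U$ is blind if and only if some null line through the event $\lambda/2$ misses $U$. In particular, $U_{r,T}$ is blind if and only if
$$2r\le\ell\qquad\text{or}\qquad T+2r\le(1+\beta)\ell .$$
\end{prop}

This has three consequences.

First, if $2r\le L$, then $U_{r,T}$ is blind for every $\beta$ and every $T$. The local principle of relativity thus holds for arbitrarily long experiments. The bound is sharp: the hypothesis $\beta=0$ can be refuted as soon as $2r>L$, however small $T$ is.

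Second, no laboratory $U_{r,T}$ can confirm that the observer is privileged, since it is blind under every hypothesis with $\gamma L\ge2r$.

Third, measurements made inside a patch can reveal the topology. If $\beta>0$, $T=\beta\ell$ and $2r>\ell$, then $U_{r,T}$ is disjoint from its translates and so projects to a patch of $M$. But it is not blind.

Even in a closed universe, a small laboratory stays blind for many light-crossing times.

\begin{prop}
Let $\Lambda$ be a cubic lattice of rank $3$ and side $L$. If $104\,r^2(T+4r)<L^3$, then the laboratory $U_{r,T}$ of every inertial observer is blind.
\end{prop}

We do not know the exact criterion in ranks $2$ and $3$.

\section{A conclusive experiment?}
We return to $M$. A charge $q\neq0$, eternally at rest at the observer's origin, has the field
$$\vec E^{\ell}(\vec x)=\frac q{4\pi}\sum_{n\in\mathbb Z}\frac{\vec x+n\ell\hat x}{|\vec x+n\ell\hat x|^3}.$$
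As shown in \cite{W}, its $x$-component on the $x$-axis differs from the Coulomb value by $q\varphi(x/\ell)/4\pi\ell^2$ for $|x|<\ell$, where
\begin{equation}\label{phi}
\varphi(z)=\sum_{n\ge1}\left(\frac1{(z+n)^2}-\frac1{(z-n)^2}\right)=-4\sum_{n\ge0}(n+1)\zeta(2n+3)z^{2n+1}.
\end{equation}
The power series converges for $|z|<1$.

Suppose the observer knows $L$ and the compact direction. Throughout $U_{r,T}$, with $r<L/2$, she records the field $\vec E^{\ell_0}$ that belongs to a speed $\beta_0$. Can she exclude another speed $\beta\ne\beta_0$? Under that hypothesis, radiation has to supply the difference
$$W=(\vec W,0),\qquad \vec W=\vec E^{\ell_0}-\vec E^{\ell}.$$
Let $\En(T,\varepsilon)$ be the infimum of the energies of radiation fields $F$, under the hypothesis $\beta$, such that $|F-W|\le\varepsilon$ on $U_{r,T}$. Here $|F|^2=|\vec E|^2+|\vec B|^2$ in the observer's frame. Energy is measured in the privileged frame $\bar t=\gamma(t+\beta x)$, $\bar x=\gamma(x+\beta t)$.

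The answer involves a static approximation problem. Let $\rho$ be the distance from the $x$-axis, put $\kappa_n=2\pi n/\ell$, and let $I_0,I_1$ be the modified Bessel functions. The fields
$$\vec e_n=I_0(\kappa_n\rho)\sin(\kappa_nx)\,\hat x-I_1(\kappa_n\rho)\cos(\kappa_nx)\,\hat\rho$$
are periodic and free of curl and divergence, but grow exponentially with $\rho$. Define
$$d_N=\min_{c_1,\dots,c_N\in\R}\ \sup_{|\vec x|<r}\Big|\vec W-\sum_{n=1}^Nc_n\vec e_n\Big|,\qquad d_0=\sup_{|\vec x|<r}|\vec W|.$$

\begin{prop}
Let $N\ge1$ and $d_N<\varepsilon<d_{N-1}$. Then
$$\lim_{T\to\infty}\frac{\log\En(T,\varepsilon)}T=\frac{2\pi N}L\,\Theta(\beta),\qquad
\Theta(\beta)=\gamma\int_\beta^1\sqrt{\frac{\xi^2-\beta^2}{1-\xi^2}}\,d\xi .$$
For the privileged hypothesis $\beta=0$ we have $\Theta=1$, and there are constants $c,C>0$ such that, for all large $T$,
$$c\,e^{2\pi NT/L}\le\En(T,\varepsilon)\le C\,e^{2\pi NT/L}.$$
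\end{prop}

The rate therefore jumps each time the accuracy passes one of the numbers $d_N$. To locate these numbers, let $K$ be the image of the complex disc $|z|\le r$ under $w=\sin^2(\pi z/\ell)$. Let $\Phi$ map the exterior of $K$ conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. Put $R=\Phi(1)>1$.

\begin{prop}
The numbers $d_N$ tend to $0$. If $\ell<2\ell_0$, as is always true for the privileged hypothesis, then
$$\lim_{N\to\infty}d_N^{1/N}=\frac1R,\qquad \sin^2\frac{\pi r}\ell\le\frac1R\le\sinh^2\frac{\pi r}\ell .$$
\end{prop}

In that case $N\sim\log(1/\varepsilon)/\log R$ as $\varepsilon\to0$, and $R\approx(\ell/\pi r)^2$ for a small laboratory.

These results say how far each of \cite{BLS} and \cite{W} is right. With no information about the rest of the universe, the electrostatic experiment is never conclusive. One global fact changes this, namely an upper bound $\En_0$ on the energy of the ambient radiation. A non-privileged observer whose accuracy lies between $d_N$ and $d_{N-1}$ can then exclude the hypothesis that she is privileged after a time
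$$T=\frac L{2\pi N}\log\En_0+O(1)\qquad(\En_0\to\infty),$$
and no sooner.

\section{Appendix}
Here we prove the five propositions in order.

We need the following properties of the analytic wave front set $\WF$ \cite[\S\S8.4--8.6]{H1}.
\begin{itemize}
\item A distribution with empty $\WF$ is real analytic.
\item The $\WF$ of a solution of a homogeneous constant coefficient equation contains only characteristic covectors.
\item If $S$ has compact support and $(X,\xi)\in\WF(u*S)$, then $(X-Y,\xi)\in\WF(u)$ for some $Y\in\operatorname{supp}S$.
\item If $u$ is integrated over the fibres of a linear projection that is proper on $\operatorname{supp}u$, then each covector in the $\WF$ of the result pulls back to an element of $\WF(u)$ at some point of the fibre.
\end{itemize}
Let $\Delta$ solve the wave equation with data $(0,\delta)$ at $t=0$. Away from the origin it is an analytic density on the light cone. So if $(X,\xi)\in\WF(\Delta)$, then $\xi$ is null and $X$ is a multiple of $\xi$, where the metric identifies vectors with covectors.

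\begin{proof}[Proof of Proposition 1]
Use coordinates in which $\Lambda\subset\{t=0\}$. Let $J$ be a vector-valued distribution with compact support $K_0\subset U$ that annihilates all radiation fields. By the Hahn--Banach theorem, it suffices to show that $J$ annihilates all source-free fields on $U$.

Fix a constant antisymmetric tensor $\Pi$. For a function $u$, let $F_\Pi[u]$ be the field with potential $A^\mu=\Pi^{\mu\nu}\partial_\nu u$. It is source-free when $\Box u=0$. Define a scalar distribution $S$, supported in $K_0$, by $\langle S,u\rangle=\langle J,F_\Pi[u]\rangle$, and put $\Psi=\Delta*S$.

For a test function $\theta$, the sum $u$ of the $\Lambda$-translates of $\Delta*\theta$ is locally finite, and its Cauchy data have compact support modulo $\Lambda$. So $F_\Pi[u]$ is a radiation field and $\langle S,u\rangle=0$. Since $\theta$ is arbitrary and $\Delta$ is odd,
\begin{equation}\label{per}
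\sum_{\lambda'\in\Lambda}\Psi(\,\cdot-\lambda')=0 ,
\end{equation}
where the sum is again locally finite.

Call a unit vector $\vec\nu$ \emph{good} if no line parallel to $(1,\vec\nu)$ meets both $K_0$ and another translate of $K_0$. By hypothesis, good vectors exist. Only finitely many translates can be joined to $K_0$ by null lines, because all translates occupy the same bounded time interval. As $K_0$ is compact, the good vectors form an open set.

Let $\vec\nu$ be good, and suppose $(X,\xi)\in\WF(\Psi)$ with $\xi$ parallel to $(1,\vec\nu)$. Then the line $X+\R\xi$ meets $K_0$. By (\ref{per}), also $(X-\lambda',\xi)\in\WF(\Psi)$ for some $\lambda'\ne0$, so the same line meets $K_0+\lambda'$. This is impossible. Hence $\WF(\Psi)$ contains no multiple of $d(\vec\nu\cdot\vec x-t)$.

Let $\mathcal R(t,s)$ be the integral of $\Psi(t,\cdot)$ over the plane $\vec\nu\cdot\vec x=s$. It solves the wave equation in $(t,s)$, so $(\partial_t-\partial_s)\mathcal R=Z(s-t)$ for a compactly supported distribution $Z$. The $\WF$ of $Z(s-t)$ can contain only multiples of $d(s-t)$, and these have just been excluded. Thus $Z$ is analytic, and therefore zero. The spatial Fourier transform of $\Delta$ is $\sin(|\vec k|t)/|\vec k|$, and $(\partial_t-i\sigma)\sigma^{-1}\sin\sigma t=e^{-i\sigma t}$. Hence
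$$0=\int Z(s)e^{-i\sigma s}ds=\langle S,e^{-i\sigma(\vec\nu\cdot\vec x-t)}\rangle\qquad(\sigma\in\R).$$
The right side is analytic in $\vec\nu\in S^2$ and vanishes on an open set, so it vanishes for all $\vec\nu$.

For a null vector $k\ne0$, the vectors $\Pi k$ exhaust the orthogonal complement of $k$ as $\Pi$ varies. So $J$ annihilates every electromagnetic plane wave with real wave vector. By Fourier inversion it annihilates all smooth solutions with compactly supported Cauchy data. Every smooth solution on $\R^{3,1}$ agrees near $K_0$ with one of these: write its data as curls and cut off the potentials far away.

Finally, on a convex open set, the smooth solutions of a homogeneous constant coefficient system are $C^\infty$ limits of sums of exponential-polynomial solutions (the Malgrange--Ehrenpreis theorem, \cite[\S7.6]{H2}). These are global solutions, so $J$ annihilates every solution on $U$.
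\end{proof}

\begin{proof}[Proof of Proposition 2]
Since $U-U=2U$, a line parallel to $n$ meets $U$ and $U+j\lambda$ exactly when $j\lambda\in2U+\R n$. This set is convex and symmetric, so that happens for some integer $j\ne0$ exactly when $\lambda/2\in U+\R n$. Proposition 1 now gives the sufficiency.

Conversely, suppose every null line through $X_0=\lambda/2=(t_0,\vec x_0)$ meets $U$. We claim that, for smooth solutions of $\Box u=0$ on $\R^{3,1}$, the value $u(X_0)$ is given by a distribution compactly supported in $U$. This is clear if $X_0\in U$.

Otherwise, each null line through $X_0$ meets $U$ in an open interval to the future or to the past of $X_0$. Both alternatives are open conditions on the direction, so one of them holds for all directions. By time reflection, assume it is the future. A partition of unity on $S^2$ gives a smooth $s(\vec\nu)>0$ with $X_0+s(\vec\nu)(1,\vec\nu)\in U$. Choose a smooth $\chi(\vec x)$ such that $\chi(\vec x_0+s\vec\nu)$ is $1$ for $0\le s<s(\vec\nu)-\delta$ and $0$ for $s>s(\vec\nu)+\delta$. Let $G$ be the fundamental solution supported on the future light cone of $X_0$. Then
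$$u(X_0)=\langle G,\Box(\chi u)\rangle=\langle G,[\Box,\chi]u\rangle .$$
For small $\delta$, the cone meets $\operatorname{supp}\nabla\chi$ in a compact subset of $U$. This proves the claim.

The same holds for $-X_0$. So a distribution compactly supported in $U$ computes $F(\lambda/2)-F(-\lambda/2)$. It annihilates all radiation fields but not all plane waves, and $U$ is not blind.

Now let $U=U_{r,T}$, and note that $|\vec x_0|=\ell/2$ and $|t_0|=\beta\ell/2$. If $r\le\ell/2$, a null line through $X_0$ perpendicular to the $x$-axis misses $U$. Suppose $r>\ell/2$. If $T>\beta\ell$, then $X_0\in U$ and $T+2r>(1+\beta)\ell$. If $T\le\beta\ell$, the null lines through $X_0$ reach the slab $|t|<T/2$ at distances up to $\ell/2+(\beta\ell-T)/2$ from the origin. The largest distance belongs to the line moving radially outward. So all of them meet $U$ exactly when this number is less than $r$.
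\end{proof}

\begin{proof}[Proof of Proposition 3]
In the observer's frame, lattice vectors have the form $(\vec v\cdot\vec l,\vec l)$ for a fixed $\vec v$ with $|\vec v|<1$. There are $24j^2+2\le26j^2$ of them whose integer coordinates have maximum modulus $j\ge1$, and these have $|\vec l|\ge jL>2r$.

Take a unit vector $\vec\nu$ with $\vec v\cdot\vec\nu\le0$, and suppose $(1,\vec\nu)$ fails the condition of proposition 1. Then $|\vec v\cdot\vec l-s|<T$ and $|\vec l-s\vec\nu|<2r$ for some nonzero lattice vector and some $s$. Changing both signs if needed, assume $s\ge0$. It follows in turn that $\vec v\cdot\vec l<2r$, $s<T+2r$, and $jL\le|\vec l|<T+4r$.

Also, $\vec\nu$ lies within an angle $\arcsin(2r/jL)$ of $\vec l$. This cap covers at most a fraction $2r^2/(jL)^2$ of the sphere. All the caps together cover at most $52r^2(T+4r)/L^3<1/2$. So some direction in our hemisphere satisfies the condition of proposition 1.
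\end{proof}

Proposition 4 will follow from three lemmas. Constants are independent of $T$ and of the large parameter $a$ used below. Write $\hat h(\omega)=\int h(\tau)e^{-i\omega\tau}d\tau$, and fix a smooth $b\ge0$ supported in $(-1,1)$ with integral $1$.

Put $\mu_n=2\pi n/L=\gamma\kappa_n$. A radiation field is a superposition, orthogonal in energy, of plane waves proportional to $e^{i\mu_n\bar x-i\Omega\bar t}$. Here $\Omega^2=\mu_n^2+p^2$, and $p$ is the transverse wave number. We call the part with a given $n\in\mathbb Z$ the $n$th \emph{channel}. In the observer's coordinates,
$$\mu_n\bar x-\Omega\bar t=(\kappa_n-\beta\omega)x-\omega t,\qquad \omega=\gamma(\Omega-\beta\mu_n).$$
So the frequencies $\omega$ of the $n$th channel avoid the gap
$$\Gamma_n=\{\omega\in\R:\ |\omega+\beta\gamma\mu_n|<\gamma|\mu_n|\}.$$
The operator $D=\partial_{\bar x}=\gamma(\partial_x-\beta\partial_t)$ acts on this channel as $i\mu_n$.

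A family of smooth functions $h_T$ will be called a \emph{window} if $h_T$ is supported in $|\tau|\le T/2-1$ and there are probability densities $g_T$ with $\|h_T-g_T\|_1\to0$ and $\|g_T'\|_1\to0$ as $T\to\infty$.

\begin{lem}
Let $\varepsilon<d_{N-1}$, and let $h_T$ be a window with $|\hat h_T|\le\eta_T$ on $\R\setminus\Gamma_N$. Then $\liminf_{T\to\infty}\eta_T^2\,\En(T,\varepsilon)>0$.
\end{lem}
\begin{proof}
Otherwise there are radiation fields $F_T$, along a sequence $T\to\infty$, with energy $o(\eta_T^{-2})$ and with $|F_T-W|\le\varepsilon$ on $U_{r,T}$. Put
$$F_T^+(t,\vec x)=\int h_T(\tau)F_T(t+\tau,\vec x)\,d\tau ,$$
and define $F_T^-$ in the same way with $\overline{h_T}$. The transform of $\overline{h_T}$ is at most $\eta_T$ in modulus off $-\Gamma_N=\Gamma_{-N}$.

For comparison, replace $F_T$ by $W$ for $|t|\ge T/2$ and average it with $g_T$. On $U_{r,2}$ the result is within $\varepsilon$ of $W$, has time derivative $o(1)$, and differs from $F_T^\pm$ by $o(1)$, all uniformly. So along a subsequence $F_T^+$ and $F_T^-$ have a common weak-$*$ limit $F_*$ on $U_{r,2}$. It is real, static, source-free, and within $\varepsilon$ of $W$.

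Let $P(z)=\prod_{|n|<N}(z-i\mu_n)$, and fix an integer $N'\ge N(1+\beta)/(1-\beta)$. Lagrange interpolation at the points $i\mu_n$, $|n|\le N'$, gives $P=P_++P_-$ with
$$P_+(i\mu_n)=0\quad(-N'\le n<N),\qquad P_-(i\mu_n)=0\quad(-N<n\le N').$$
Every channel with $n\ge N$ or $n<-N'$ has $\Gamma_n\supset\Gamma_N$. The part of $F_T^+$ in these channels therefore has energy $o(1)$, and $P_+(D)$ annihilates the rest. Hence $P_+(D)F_T^+\to0$ in the sense of distributions. Likewise $P_-(D)F_T^-\to0$. So $P(D)F_*=0$, and as $F_*$ is static,
$$\prod_{|n|<N}(\partial_x-i\kappa_n)\vec E_*=0\qquad(|\vec x|<r).$$

Average $\vec E_*$ over rotations about the $x$-axis and over the reflection $x\mapsto-x$. This preserves the equation. It also preserves the bound $|\vec E_*-\vec W|\le\varepsilon$, since $\vec W$ is invariant. Now $\vec E_*$ is the gradient of an axisymmetric harmonic function, and on the axis its $x$-component is $\sum_{n=1}^{N-1}c_n\sin\kappa_nx$. An axisymmetric harmonic function on a ball is determined by its values on the axis. Thus $\vec E_*=\sum_{n=1}^{N-1}c_n\vec e_n$, and $d_{N-1}\le\varepsilon$, a contradiction.
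\end{proof}

For $\beta>0$ we need an auxiliary function. Given $0<m<A$, put
$$V(z)=\im\int_0^z\sqrt{\frac{\xi^2-m^2}{\xi^2-A^2}}\,d\xi\quad(\im z\ge0),\qquad
\sigma(m,A)=\int_m^A\sqrt{\frac{\xi^2-m^2}{A^2-\xi^2}}\,d\xi .$$
The first root is the branch in the upper half-plane that tends to $1$ at infinity. Extend $V$ by $V(\bar z)=V(z)$. On the real axis the first integrand is positive for $|\xi|<m$ and $|\xi|>A$, and imaginary in between. This gives the following properties.
\begin{itemize}
\item On the real axis, $V=0$ for $|z|\le m$, $V<0$ for $|z|>m$, and $V=-\sigma(m,A)$ for $|z|\ge A$.
\item $V$ is subharmonic, and harmonic off $\Sigma=[-m,m]\cup\{z\in\R:|z|\ge A\}$.
\item $V$ is uniformly continuous, and $V=|\im z|+O(1)$.
\item Near each point of $(-m,m)$, $V\ge c|\im z|$ for some $c>0$.
\end{itemize}
The function $\sigma$ is continuous, and $\sigma(\beta\gamma\mu_n,\gamma\mu_n)=\mu_n\Theta(\beta)$ for $n\ge1$.

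\begin{lem}
Let $\beta>0$, $A=\gamma\mu_N$ and $\beta A<m<A$. There is a window with $|\hat h_T|\le Ce^{-\sigma(m,A)T/2}$ on $\R\setminus\Gamma_N$.
\end{lem}
\begin{proof}
Put $a=T/2-2$ and $v(\omega)=V(\omega+\beta A)$. Choose $\delta>0$ so small that $2\delta<m-\beta A$ and $v(\omega)\ge2(\im\omega)^2$ for $|\omega|\le2\delta$. On this disc, $v+\re\omega^2\ge|\omega|^2$. Let $\chi$ be a smooth cutoff supported in the disc and equal to $1$ for $|\omega|\le\delta$. Then $k=\bar\partial(\chi e^{-a\omega^2})$ satisfies $|k|\le Ce^{av-a\delta^2}$.

Since $v$ is subharmonic, H\"ormander's theorem \cite[Theorem 4.4.2]{H2} gives a solution of $\bar\partial u=k$ with
$$\int_\C|u|^2e^{-2av}(1+|\omega|^2)^{-2}\le\int_\C|k|^2e^{-2av}\le Ce^{-2a\delta^2}.$$
On a disc of fixed radius, Cauchy's formula bounds $|u|$ at the centre by $C(\|u\|_2+\|k\|_\infty)$. Take the radius so small that $v$ varies by less than $\delta^2/2$ on any such disc. Then
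$$|u(\omega)|\le C(1+|\omega|^2)e^{av(\omega)-a\delta^2/2}.$$

Define $\hat h_T=(\chi e^{-a\omega^2}-u)\hat b$ and $\hat g_T=e^{-a\omega^2}\hat b$. The first function is entire, and by the Paley--Wiener theorem $h_T$ is smooth and supported in $[-a-1,a+1]$. On $\R\setminus\Gamma_N$ we have $\chi=0$ and $v=-\sigma(m,A)$, which gives the stated bound.

Since $v\le0$ on $\R$, the norm $\|\hat h_T-\hat g_T\|_1$ is exponentially small in $a$, and hence so is $\sup|h_T-g_T|$. The density $g_T$ is a Gaussian of variance $2a$ convolved with $b$. Its mass outside $[-a-1,a+1]$ tends to $0$, and $\|g_T'\|_1=O(a^{-1/2})$. So $h_T$ is a window.
\end{proof}

\begin{lem}
Let $\beta>0$, $n\ge1$, $\delta>0$ and $\sigma'>\mu_n\Theta(\beta)$. For all large $a$ there is $\alpha\in L^2(\R)$, vanishing on $\Gamma_n$, with $\|\alpha\|_2\le e^{\sigma'a}$, such that $s(t)=\int\alpha(\omega)e^{-i\omega t}d\omega$ satisfies $|s-1|\le\delta$ almost everywhere on $[-a,a]$.
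\end{lem}
\begin{proof}
Suppose this fails for a given $a$. The functions $s$ that come from admissible $\alpha$ form a weakly compact convex subset of $L^2[-a,a]$. It is disjoint from the closed convex set $\{|s-1|\le\delta\}$. Separating the two sets gives $h\in L^2[-a,a]$ with
$$e^{\sigma'a}\|\hat h\|_{L^2(\R\setminus\Gamma_n)}<\re\hat h(0)-\delta\|h\|_1 .$$
Normalize $\re\hat h(0)=1$. Then $\|h\|_1<1/\delta$ and $\|\hat h\|_{L^2(\R\setminus\Gamma_n)}<e^{-\sigma'a}$.

Choose $0<m<\beta\gamma\mu_n$ and $A=\gamma\mu_n+\eta$, with $\eta>0$, so that $\sigma(m,A)\le\sigma'$. Put $v(\omega)=V(\omega+\beta\gamma\mu_n)$, so that $v(0)<0$. The function
$$\psi(\omega)=\tfrac12\log\int_{-\eta}^\eta|\hat h(\omega+\xi)|^2d\xi$$
is subharmonic, being the logarithm of the norm of a holomorphic map into a Hilbert space. It is at most $C+a|\im\omega|$ everywhere. It is at most $-\sigma'a$ at real points with $|\omega+\beta\gamma\mu_n|\ge A$.

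Hence $\psi-av\le C$ on the translate $\Sigma-\beta\gamma\mu_n$. Off this set, $\psi-av$ is subharmonic and bounded above. The Phragm\'en--Lindel\"of principle gives $\psi(0)\le C+av(0)$. On the other hand, $|\hat h(0)|\ge1$ and $|\hat h'|\le a/\delta$ on $\R$, so $\psi(0)\ge-C-\frac12\log a$. These bounds are incompatible for large $a$.
\end{proof}

\begin{proof}[Proof of Proposition 4]
Let $c_1,\dots,c_N$ attain the minimum $d_N$.

\emph{Upper bound for $\beta=0$.} The field $\sum c_n\vec e_n$ is the curl of $\sum c_n\kappa_n^{-1}I_1(\kappa_n\rho)\sin(\kappa_nx)\,\hat\theta$, where $\hat\theta$ is the azimuthal unit vector. Cut off this potential smoothly between $\rho=T/2+r$ and $\rho=T/2+r+1$. Use its curl as the electric field at $t=0$, with $\vec B=0$. By finite propagation speed, the solution equals $(\sum c_n\vec e_n,0)$ on $U_{r,T}$. Since $I_j(s)=O(e^s/\sqrt s)$, its energy is $O(e^{\mu_NT})$.

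\emph{Lower bound for $\beta=0$.} We use the window of van der Maas \cite{M}. Put $\mu=\mu_N$ and $a=T/2-2$. Differentiate with respect to $a$ the classical formula
$$\int_{-a}^aI_0\big(\mu\sqrt{a^2-\tau^2}\big)e^{-i\omega\tau}d\tau=\frac{2\sin\big(a\sqrt{\omega^2-\mu^2}\big)}{\sqrt{\omega^2-\mu^2}} .$$
This shows that $\cos(a\sqrt{\omega^2-\mu^2})$ is the transform of a positive measure $\nu$ of mass $\cosh\mu a$. It consists of masses $\frac12$ at $\pm a$ and the density
$$\frac{\mu a\,I_1(\mu\sqrt{a^2-\tau^2})}{2\sqrt{a^2-\tau^2}}\qquad(|\tau|<a),$$
which decreases with $|\tau|$. Let $h_T=g_T=(\nu*b)/\cosh\mu a$. Then
$$\|g_T'\|_1\le\frac{\|b'\|_1+\mu I_1(\mu a)}{\cosh\mu a}\to0 ,$$
and $|\hat h_T|\le1/\cosh\mu a$ off $\Gamma_N=(-\mu,\mu)$. Lemma 1 gives $\En\ge ce^{\mu T}$ for large $T$.

\emph{Lower bound for $\beta>0$.} Combine lemmas 1 and 2, and let $m\downarrow\beta\gamma\mu_N$.

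\emph{Upper bound for $\beta>0$.} Fix $1\le n\le N$, $\delta>0$ and $\sigma'>\mu_N\Theta(\beta)$. Take $\alpha$ and $s$ from lemma 3 with $a=T/2+2r+1$. With $\Omega=\omega/\gamma+\beta\mu_n$ and $p^2=\Omega^2-\mu_n^2$, put
$$u(t,\vec x)=\int\alpha(\omega)\hat b(\omega)J_0(p\rho)\,e^{i(\kappa_n-\beta\omega)x-i\omega t}d\omega .$$
This is a smooth periodic solution of the wave equation. So
$$\vec E=\nabla\partial_xu-\hat x\,\partial_t^2u,\qquad \vec B=\nabla\partial_tu\times\hat x$$
is a complex source-free field on $M$.

On each of the two half-lines that make up $\R\setminus\Gamma_n$, the variable $p\ge0$ is a coordinate, and $|p\,dp/d\omega|=|\Omega|/\gamma\ge\kappa_n$. Derivatives of $u$ contribute polynomial factors, which $\hat b$ absorbs. Plancherel's theorem in the transverse plane at $\bar t=0$ therefore bounds the energy by $C\|\alpha\|_2^2\le Ce^{\sigma'T}$.

The factor $\hat b(\omega)J_0(p\rho)e^{-i\beta\omega x}$ is entire in $\omega$, and $|\im p|\le|\im\omega|+\mu_n$. For $|\vec x|\le r$ it is thus the transform of a kernel $k(\tau,\vec x)$ that is smooth in all variables and supported in $|\tau|\le2r+1$. At $\omega=0$ we have $p^2=-\kappa_n^2$, so $\int k\,d\tau=I_0(\kappa_n\rho)$. Consequently
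$$u=e^{i\kappa_nx}\int k(\tau,\vec x)s(t+\tau)\,d\tau=I_0(\kappa_n\rho)e^{i\kappa_nx}+O(\delta)$$
on $U_{r,T}$, together with all derivatives up to second order. Hence $-\kappa_n^{-2}\im(\vec E,\vec B)=(\vec e_n,0)+O(\delta)$ there.

Sum these fields with coefficients $c_n$. As $d_N<\varepsilon$, the sum is within $\varepsilon$ of $W$ once $\delta$ is small. So $\En(T,\varepsilon)\le Ce^{\sigma'T}$ for large $T$. Finally, let $\sigma'\downarrow\mu_N\Theta(\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition 5]
Let $\vec E$ be the gradient of an axisymmetric harmonic function near the closed ball $|\vec x|\le r$, and let $g(z)=\sum g_jz^j$ continue its $x$-component on the axis. If $g_*'=g$, a potential for $\vec E$ is $\pi^{-1}\int_0^\pi g_*(x+i\rho\cos\theta)d\theta$. Also, $E_x=\sum g_j|\vec x|^jP_j(x/|\vec x|)$ in terms of Legendre polynomials, so $|g_j|r^j\le(2j+1)\sup|\vec E|$. Thus, for $r'<r$,
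\begin{equation}\label{cmp}
c_{r'}\sup_{|z|\le r'}|g|\le\sup_{|\vec x|<r}|\vec E|\le2\sup_{|z|\le r}|g| .
\end{equation}
For $\vec W$, the axial function is the odd function
$$f(z)=\frac q{4\pi}\left[\ell_0^{-2}\varphi(z/\ell_0)-\ell^{-2}\varphi(z/\ell)\right].$$

The map $w=\sin^2(\pi z/\ell)$ takes the strip $|\re z|<\ell/2$ onto $\C\setminus[1,\infty)$ and identifies only $z$ with $-z$. So $K$ is a closed Jordan domain with analytic boundary, symmetric about the real axis. The function $G(w)=f(z)/\sin(2\pi z/\ell)$ is holomorphic near $K$. The sums $\sum_{n=1}^Nc_n\sin\kappa_nz$ are exactly the functions $\sin(2\pi z/\ell)Q(w)$, with $Q$ a real polynomial of degree less than $N$. By (\ref{cmp}),
$$d_N\le C\min_Q\sup_K|G-Q| ,$$
and by symmetry the minimum is unchanged if complex coefficients are allowed. Runge's theorem gives $d_N\to0$.

Now let $\ell<2\ell_0$. Then $f$ is holomorphic near the closed strip, and $G$ is holomorphic off $[1,\infty)=\Phi^{-1}([R,\infty))$. The Bernstein--Walsh theorem \cite[\S6.3]{R} says that, for a function holomorphic inside the curve $|\Phi|=R$, the $N$th roots of the best polynomial errors on $K$ have upper limit at most $1/R$. So $\limsup d_N^{1/N}\le1/R$.

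For the reverse bound, consider
$$a_N=\frac1{2\pi i}\oint_{|u|=1}G(\Phi^{-1}(u))\,u^{-N-1}du .$$
This integral vanishes when $G$ is replaced by a polynomial $Q$ of degree less than $N$, so $|a_N|\le\sup_K|G-Q|$. Expand the contour to the circle $|u|=R+1$, together with the two sides of the cut $[R,R+1]$. These sides correspond to $z=\ell/2\pm iy$, where $y$ is asymptotic to a multiple of $(u-R)^{1/2}$. Up to sign, the jump of $G$ is
$$\frac{2i\re f(\ell/2+iy)}{\sinh(2\pi y/\ell)} .$$
By (\ref{phi}), $l^{-2}\varphi(x/l)$ is strictly monotone in $l$ for $l>x>0$, so $f(\ell/2)\ne0$. The jump is therefore asymptotic to a nonzero multiple of $(u-R)^{-1/2}$. It follows that $|a_N|\ge cN^{-1/2}R^{-N}$ for large $N$.

Apply this with $r'<r$ in place of $r$. Since $\sin(2\pi z/\ell)$ has no zeros on $|z|=r'$, the maximum principle and (\ref{cmp}) give $\liminf d_N^{1/N}\ge1/R(r')$. By Carath\'eodory's kernel theorem, $R(r')\to R$ as $r'\uparrow r$.

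Finally, the product formula for the sine shows that $K$ lies between the discs about $0$ of radii $\sin^2(\pi r/\ell)$ and $\sinh^2(\pi r/\ell)$. The bounds on $R$ follow from the monotonicity of the Green function $\log|\Phi|$ with respect to the domain.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} C. H. Brans and D. R. Stewart, Phys. Rev. D \textbf{8} (1973), 1662.
\bibitem{P} P. C. Peters, Am. J. Phys. \textbf{51} (1983), 791.
\bibitem{BL} J. D. Barrow and J. Levin, The twin paradox in compact spaces, arXiv:gr-qc/0101014.
\bibitem{BLS} D. Bansal, J. Laing, and A. Sriharan, On the twin paradox in a universe with a compact dimension, arXiv:gr-qc/0503070.
\bibitem{W} S. Westmoreland, On the principle of relativity and electrostatics in a flat spacetime with a compact spatial dimension, arXiv:0706.4272.
\bibitem{C} D.-W. Chiou, Response of the Unruh--DeWitt detector in flat spacetime with a compact dimension, arXiv:1605.06656.
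\bibitem{KS} N. Kajuri and S. Siddh, Unruh--DeWitt detector response in toroidal spacetime, arXiv:2604.21118.
\bibitem{LL} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, arXiv:1506.04254.
\bibitem{DK} A. Debrouwere and T. Kalmes, Quantitative Runge type approximation theorems for zero solutions of certain partial differential operators, arXiv:2209.10794.
\bibitem{BQ} J. Boman and E. T. Quinto, Support theorems for real-analytic Radon transforms, Duke Math. J. \textbf{55} (1987), 943.
\bibitem{CCF} I. Chremmos, Y. Chen, and G. Fikioris, Suboscillations with arbitrary shape, arXiv:1705.02977.
\bibitem{FK} P. J. S. G. Ferreira and A. Kempf, Superoscillations: faster than the Nyquist rate, IEEE Trans. Signal Process. \textbf{54} (2006), 3732.
\bibitem{S} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, J. Math. and Phys. \textbf{44} (1965), 99.
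\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{H2} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{M} G. J. van der Maas, A simplified calculation for Dolph--Tchebycheff arrays, J. Appl. Phys. \textbf{25} (1954), 121.
\bibitem{R} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\end{thebibliography}
\end{document}
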